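\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}
\title{A short proof of convergence for an algorithm simulating Loewner curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pictures of the Schramm--Loewner evolution are usually drawn by replacing the driving function with a piecewise square-root interpolation. Tran proved that the resulting curves converge in the sup-norm for a class of driving functions that includes those of SLE$_\kappa$, $\kappa\neq 8$. We give a short proof of his theorem, under the same hypotheses and with a better rate. The main observation is that if two driving functions differ by at most $\e$, then the derivatives of their inverse Loewner maps are comparable at every height above $\e$.
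\end{abstract}

\section{Introduction}

Loewner's differential equation encodes a growing set in the upper half plane by a real function of time, its driving function. It began as a tool for coefficient problems for univalent maps. Schramm \cite{Sch} took the driving function to be $\sqrt\kappa$ times a Brownian motion and obtained the process SLE$_\kappa$, which describes scaling limits of interfaces in several planar lattice models. To draw this process one has to solve the equation approximately.

The usual method goes back to Marshall and Rohde \cite{MR}; see \cite{K} for its implementation. One samples the driving function at the times $k/n$ and joins the samples by square-root arcs. The Loewner maps are then compositions of explicit slit maps, and they produce a simple curve $\gamma^n$. The driving functions converge uniformly, but in general this does not force the curves to converge \cite[p.~116]{L}. Tran \cite{T} proved that here they do.

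\begin{theorem}\label{theo:random}
Let $\kappa\neq 8$, and let $\gamma$ be the SLE$_\kappa$ curve, parametrized by half plane capacity. Almost surely, $\gamma^n\to\gamma$ uniformly on $[0,1]$.
\end{theorem}

This is a consequence of a deterministic statement, the main theorem of \cite{T}. We reprove that statement in a stronger form as Theorem \ref{theo:main}. For SLE the new bound gives every rate of convergence below the optimal H\"older exponent of the curve.

The proof in \cite{T} compares points of the two curves at different times. It relies on the Gronwall-type estimate of Johansson Viklund, Rohde and Wong \cite[Lemma 2.3]{JRW} and on the modulus of continuity of $\gamma$ from \cite[Proposition 3.8]{JL}. To locate suitable points it also uses bounds on the size of a hull, an inequality between capacity and height, and a monotonicity property of slit maps combined with hyperbolic distance estimates. The later treatments that we know of quote or adapt that argument \cite{BLM,CM,G,TY}.

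Our proof needs none of these results. We compare the \emph{derivatives} of the two Loewner maps, by one differentiation in time (Lemma \ref{lem:compare}). Integrating the comparison along a vertical line shows that the maps are close. The same comparison passes the derivative bound from the exact map to the simulated one, and this controls the tip of $\gamma^n$. Beyond the basic properties of Loewner's equation and the formula for a slit map, we use only the Schwarz lemma, Bieberbach's inequality $|a_2|\le 2$ and Koebe's growth theorem.

Several ideas are borrowed. Going back two steps of the algorithm, so as to move the tip away from the real line, is Tran's idea. Replacing a tip by the image of a point above the driving function is standard \cite{RS,JL}. The proof of Lemma \ref{lem:compare} combines the classical Alekseev--Gr\"obner interpolation between two flows with the use of Bieberbach's inequality in \cite[Lemma 3.5]{JL}, where one chain is compared with itself at two times. Derivatives of two different chains are compared in \cite{JV}, farther from the boundary, by means of a Gronwall estimate and Cauchy's formula, and in \cite[Section 6]{STV} for nearly constant driving functions. We do not know of an earlier statement of Lemma \ref{lem:compare}.

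Section \ref{sec:background} describes the equation and the algorithm and states the main theorem. Section \ref{sec:proof} contains its proof. In Section \ref{sec:app} we treat inexact samples and deduce Theorem \ref{theo:random}.

\section{Loewner equation, algorithm, main result}\label{sec:background}

\subsection{Loewner equation}

We refer to \cite[Chapter 4]{L} for background. Let $\lambda:[0,1]\to\mathbb R$ be continuous. The solution of
$$\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z,$$
maps a subdomain of the upper half plane $\HH$ conformally onto $\HH$. Its inverse $f_t=g_t^{-1}$ satisfies
\begin{equation}\label{pde}
\partial_t f_t(z)=-\frac{2f_t'(z)}{z-\lambda(t)},\qquad f_0(z)=z.
\end{equation}
We write $\hat f_t(z)=f_t(\lambda(t)+z)$. If the limit
$$\gamma(t)=\lim_{y\to0^+}\hat f_t(iy)$$
exists and is continuous in $t$, then $\gamma$ is the curve generated by $\lambda$ \cite[Theorem 4.1]{RS}.

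Fix $t\in[0,1]$ and $z=x+iy\in\HH$. The path $z_s=g_s(f_t(z))$, $0\le s\le t$, runs from $f_t(z)$ to $z$. Its height $Y_s=\I z_s$ satisfies
\begin{equation}\label{height}
\partial_s Y_s=-\frac{2Y_s}{|z_s-\lambda(s)|^2}.
\end{equation}
Thus $Y_s\ge y$, $\partial_s(Y_s^2)\ge-4$ and $|\partial_s z_s|\le 2/y$. Integrating in $s$, and using the Schwarz lemma in the form $|f_t'(z)|\le \I f_t(z)/y$, we get
\begin{equation}\label{basic}
\I f_t(z)\le\sqrt{y^2+4},\qquad |f_t(z)-z|\le\frac2y,\qquad |f_t'(z)|\le\frac{y+2}{y}.
\end{equation}

\subsection{The algorithm}

For the driving function $c\sqrt t$, the map $\hat f_\tau$ at time $\tau>0$ is the slit map
\begin{equation}\label{slit}
G_{c,\tau}(z)=(z+a)^{1-\alpha}(z-b)^{\alpha},
\end{equation}
where $a,b>0$ and $\alpha\in(0,1)$ are determined by
$$a-b=c\sqrt\tau,\qquad ab=4\tau,\qquad \alpha=\frac{b}{a+b};$$
see \cite{KNK}. Arguments are taken in $[0,\pi]$. The map is continuous on $\overline\HH$ and sends $0$ to the tip of the slit.

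Given $n\ge1$, put $t_k=k/n$ and $c_k=\sqrt n\,(\lambda(t_{k+1})-\lambda(t_k))$. The algorithm replaces $\lambda$ by
$$\lambda^n(t)=\lambda(t_k)+c_k\sqrt{t-t_k},\qquad t_k\le t\le t_{k+1}.$$
A superscript $n$ marks the objects driven by $\lambda^n$; in particular $\hat f^n_t(z)=f^n_t(\lambda^n(t)+z)$. Restarting Loewner's equation at time $t_k$ gives
\begin{equation}\label{compose}
\hat f^n_t=\hat f^n_{t_k}\circ G_{c_k,\,t-t_k},\qquad t_k<t\le t_{k+1}.
\end{equation}
So $\hat f^n_t$ is continuous on $\overline\HH$, and the simulated curve is $\gamma^n(t)=\hat f^n_t(0)$.

We need one property of slit maps. For $0<\theta\le\pi/2$, consider the closed sector
$$S(\theta)=\{re^{i\psi}: r\ge0,\ \theta\le\psi\le\pi-\theta\}.$$

\begin{lemma}\label{lem:slit}
Let $G=G_{c,\tau}$ and $m\ge|c|+4$. If $z\in S(\theta)$, then
$$G(z)\in S(\theta/m^2)\qquad\text{and}\qquad \frac{4\sqrt\tau}{m}\sin\theta\le|G(z)|\le|z|+m\sqrt\tau.$$
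\end{lemma}

\begin{proof}
We have $a+b=\sqrt{(c^2+16)\tau}\le m\sqrt\tau$. Since $ab=4\tau$, both $a$ and $b$ lie between $4\sqrt\tau/m$ and $m\sqrt\tau$, and both $\alpha$ and $1-\alpha$ exceed $1/m^2$. For $z\in S(\theta)$,
\begin{align*}
0&\le\arg(z+a)\le\pi-\theta, & a\sin\theta&\le|z+a|\le|z|+a,\\
\theta&\le\arg(z-b)\le\pi, & b\sin\theta&\le|z-b|\le|z|+b.
\end{align*}
By \eqref{slit}, the left column gives $\alpha\theta\le\arg G(z)\le\pi-(1-\alpha)\theta$, and the right column gives the bounds on $|G(z)|$.
\end{proof}

\subsection{Main result}

The hypotheses are those of \cite{T}. A non-decreasing function $\vphi:[0,\infty)\to[0,\infty)$ is \emph{subpower} if $\vphi(x)=o(x^\nu)$ as $x\to\infty$ for every $\nu>0$. We assume that $\lambda$ is \emph{weakly H\"older-$1/2$}: for some subpower function $\vphi$ and all $r>0$,
\begin{equation}\label{wk}
|\lambda(t)-\lambda(s)|\le\sqrt r\,\vphi(1/r)\qquad\text{whenever } |t-s|\le r.
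\end{equation}
We also assume that, for some $c_0>0$, $y_0>0$ and $0<\beta<1$,
\begin{equation}\label{condition}
|\hat f_t'(iy)|\le c_0y^{-\beta}\qquad\text{for } 0<y\le y_0,\ 0\le t\le1.
\end{equation}
By \eqref{condition}, the continuous functions $t\mapsto\hat f_t(iy)$ converge uniformly as $y\to0$. Hence the curve $\gamma$ exists.

\begin{theorem}\label{theo:main}
Assume \eqref{wk} and \eqref{condition}. There is a subpower function $\widetilde\vphi$, depending only on $\vphi$, $c_0$ and $\beta$, such that for all $n\ge1/y_0^2$ and $t\in[0,1]$,
\begin{equation}\label{rate}
|\gamma^n(t)-\gamma(t)|\le\widetilde\vphi(n)\left(n^{-\frac{1-\beta}{2}}+y_0^{-\frac{1+\beta}{2}}n^{-\frac12}\right)\le 2\,\widetilde\vphi(n)\,n^{-\frac{1-\beta}{4}}.
\end{equation}
\end{theorem}

The second inequality follows from $y_0\ge n^{-1/2}$. Since
$$\frac{1-\beta}{4}=\frac12\left(1-\frac{1+\beta}{2}\right)>\frac12\left(1-\sqrt{\frac{1+\beta}{2}}\right),$$
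and the last number is the exponent in \cite[Theorem 2.2]{T}, our statement contains that theorem, including its uniformity in $y_0$. For fixed $y_0$, the first inequality gives the larger exponent $(1-\beta)/2$.

From now on, $C$ denotes an absolute constant whose value may change. We will use the classical distortion estimates in the following form.

\begin{lemma}\label{lem:koebe}
Let $F$ be univalent on $\HH$, and let $z=x+iy$ and $w$ be points of $\HH$. Then
\begin{itemize}
\item[(a)] $|F''(z)/F'(z)|\le 3/y$;
\item[(b)] $|F'(x+iy)|/y$ is a non-increasing function of $y$;
\item[(c)] $\displaystyle |F(w)-F(z)|\le\frac{|w-\bar z|^4}{2y(\I w)^2}\,|F'(z)|$.
\end{itemize}
\end{lemma}

\begin{proof}
The function
$$\Psi(u)=\frac{F\big(x+iy\frac{1+u}{1-u}\big)-F(z)}{2iyF'(z)}=u+a_2u^2+\cdots$$
is univalent in the unit disk, and $a_2=1+iyF''(z)/F'(z)$. Hence $|a_2|\le2$ and $|\Psi(u)|\le|u|/(1-|u|)^2$, see \cite[Section 1.3]{P}. The first bound gives (a). It also gives $y\,\partial_y\log|F'(x+iy)|=\R a_2-1\le1$, which is (b). The second bound implies $|\Psi(u)|\le4/(1-|u|^2)^2$. For (c), take $u=(w-z)/(w-\bar z)$, so that $1-|u|^2=4y\I w/|w-\bar z|^2$.
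\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The idea and the key estimate}

Let $h$ be slightly larger than $n^{-1/2}$, so that $|\lambda^n-\lambda|\le h$. We will estimate the three terms on the right-hand side (RHS) of
\begin{equation}\label{split}
\begin{split}
|\gamma(t)-\gamma^n(t)|\le{}&|\gamma(t)-f_t(\lambda(t)+ih)|\\
&+|f_t(\lambda(t)+ih)-f^n_t(\lambda(t)+ih)|\\
&+|f^n_t(\lambda(t)+ih)-\gamma^n(t)|.
\end{split}
\end{equation}
The first is controlled by \eqref{condition}. The second is at most the integral of $|f_t'-(f^n_t)'|$ over the vertical ray above $\lambda(t)+ih$. By Lemmas \ref{lem:slit} and \ref{lem:koebe}, the third will reduce to one derivative of a simulated map at height $h$. So we only need to compare derivatives at heights $h$ and above.

\begin{lemma}\label{lem:compare}
Let $\lambda$ and $\tilde\lambda$ be continuous real functions on $[0,1]$ with $|\lambda-\tilde\lambda|\le\e$, and let $f_t$ and $\tilde f_t$ be their inverse Loewner maps. If $t\in[0,1]$ and $z=x+iy\in\HH$ with $y\ge\e$, then
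$$|\tilde f_t'(z)-f_t'(z)|\le\frac{C\e}{y(y^2+4)}\,|f_t'(z)|.$$
In particular, $|\tilde f_t'(z)|\le C|f_t'(z)|$.
\end{lemma}

\begin{proof}
For $0\le s\le t$, put $z_s=\tilde g_s(\tilde f_t(z))$ and $\Phi_s(z)=f_s(z_s)$. Each $\Phi_s$ is univalent on $\HH$, with $\Phi_0=\tilde f_t$ and $\Phi_t=f_t$. By \eqref{pde} and Loewner's equation for $\tilde g_s$,
$$\partial_s\Phi_s(z)=f_s'(z_s)V_s(z_s),$$
where
$$V_s(w)=\frac{2}{w-\tilde\lambda(s)}-\frac{2}{w-\lambda(s)}=\frac{2(\tilde\lambda(s)-\lambda(s))}{(w-\tilde\lambda(s))(w-\lambda(s))}.$$
Differentiate in $z$ and divide by $\Phi_s'(z)=f_s'(z_s)\,\partial_zz_s$. This gives
$$\partial_s\log\Phi_s'(z)=V_s(z_s)\left(\frac{f_s''(z_s)}{f_s'(z_s)}-\frac{1}{z_s-\tilde\lambda(s)}-\frac{1}{z_s-\lambda(s)}\right).$$
Let $Y_s=\I z_s$. By Lemma \ref{lem:koebe}(a), the expression in parentheses has modulus at most $5/Y_s$. Since $|z_s-\lambda(s)|\ge Y_s\ge y\ge\e$, we have $|z_s-\tilde\lambda(s)|\le2|z_s-\lambda(s)|$, and so $|V_s(z_s)|\le4\e/|z_s-\tilde\lambda(s)|^2$. Using \eqref{height} for $\tilde\lambda$, we find
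$$|\partial_s\log\Phi_s'(z)|\le\frac{20\e}{Y_s|z_s-\tilde\lambda(s)|^2}=10\e\,\partial_s\frac1{Y_s}.$$
Now integrate over $[0,t]$. We have $Y_t=y$, and $Y_0\le\sqrt{y^2+4}$ by \eqref{basic}. Therefore $\tilde f_t'(z)=e^Lf_t'(z)$, where
$$|L|\le10\e\left(\frac1y-\frac1{\sqrt{y^2+4}}\right)\le\frac{40\e}{y(y^2+4)}\le10.$$
The lemma follows from $|e^L-1|\le e^{10}|L|$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Fix $n\ge1/y_0^2$ and set
$$\delta=n^{-1/2},\qquad m=\vphi(n)+4,\qquad h=m\delta,\qquad D=c_0\delta^{-\beta}+\sqrt{c_0}\,y_0^{-\frac{1+\beta}{2}}.$$
Note that $\delta\le\min(1,y_0)$. Also $D\ge1$, by \eqref{condition} with $t=0$ and $y=\delta$. On $[t_k,t_{k+1}]$ the values of $\lambda^n$ lie between $\lambda(t_k)$ and $\lambda(t_{k+1})$, so \eqref{wk} gives
\begin{equation}\label{input}
|\lambda^n-\lambda|\le h\ \text{ on }[0,1],\qquad |c_k|+4\le m\ \text{ for all }k.
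\end{equation}

We first extend \eqref{condition} upward: for all $t\in[0,1]$,
\begin{equation}\label{allheights}
|\hat f_t'(iy)|\le D\sqrt{y+2}\qquad\text{for } y\ge\delta.
\end{equation}
For $y\le y_0$ this is immediate. For $y>y_0$, Lemma \ref{lem:koebe}(b) gives $|\hat f_t'(iy)|\le c_0y_0^{-1-\beta}y$, while \eqref{basic} gives $|\hat f_t'(iy)|\le(y+2)/y$. The geometric mean of these two bounds proves \eqref{allheights}. Since $h\le m$ and $m\ge4$, it follows that
\begin{equation}\label{lowheights}
|\hat f_t'(iy)|\le mD\qquad\text{for }\delta\le y\le h.
\end{equation}
Both curves are continuous, so it is enough to consider $t\in(t_k,t_{k+1}]$, $0\le k<n$.

\medskip\noindent
{\bf The first term in the RHS of \eqref{split}.} By \eqref{condition} and \eqref{lowheights}, it is at most
$$\int_0^h|\hat f_t'(iy)|\,dy\le\frac{c_0\delta^{1-\beta}}{1-\beta}+hmD\le\left(\frac1{1-\beta}+m^2\right)D\delta.$$

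\medskip\noindent
{\bf The second term in the RHS of \eqref{split}.} By \eqref{basic}, the difference $f_t-f^n_t$ tends to $0$ at $\lambda(t)+iy$ as $y\to\infty$. We integrate its derivative over $y\ge h$, using Lemma \ref{lem:compare} with $\e=h$ and then \eqref{allheights}. The second term is thus at most
$$ChD\int_\delta^\infty\frac{\sqrt{y+2}}{y(y^2+4)}\,dy\le Cm(1+\log n)\,D\delta.$$

\medskip\noindent
{\bf The third term in the RHS of \eqref{split}.} Put $\zeta_t=\lambda(t)-\lambda^n(t)+ih$, so that the third term is $|\hat f^n_t(\zeta_t)-\hat f^n_t(0)|$. By \eqref{input}, both $0$ and $\zeta_t$ lie in $S(\pi/4)$ and have modulus at most $2h$.

If $k=0$, then $\hat f^n_t=\lambda^n(0)+G_{c_0^{\phantom{\prime}},\,t}$, where here $c_0$ means the slope $c_k$ with $k=0$. By Lemma \ref{lem:slit}, the third term is at most $3h+h\le4mD\delta$.

If $k\ge1$, let $s=t_{k-1}$. For $z\in\{0,\zeta_t\}$, formula \eqref{compose} gives
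$$\hat f^n_t(z)=\hat f^n_s(w),\qquad w=G_{c_{k-1},\,1/n}\big(G_{c_k,\,t-t_k}(z)\big).$$
Apply Lemma \ref{lem:slit} twice. The inner map sends $z$ into $S(\pi/(4m^2))$. The outer map is a full step, with $\sqrt\tau=\delta$. Hence $|w|\le4h$ and, as $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$,
$$\I w\ge\frac{4\delta}{m}\,\sin\frac{\pi}{4m^2}\,\sin\frac{\pi}{4m^4}\ge\frac{\delta}{m^7}=\frac{h}{m^8}.$$
In particular $|w-\bar\zeta_s|\le6h$, and Lemma \ref{lem:koebe}(c) yields
$$|\hat f^n_t(z)-\hat f^n_s(\zeta_s)|\le Cm^{16}h\,|(\hat f^n_s)'(\zeta_s)|.$$
By Lemma \ref{lem:compare} and \eqref{lowheights},
$$|(\hat f^n_s)'(\zeta_s)|=|(f^n_s)'(\lambda(s)+ih)|\le C|\hat f_s'(ih)|\le CmD.$$
So $\hat f^n_t(0)$ and $\hat f^n_t(\zeta_t)$ are both within $Cm^{18}D\delta$ of the point $\hat f^n_s(\zeta_s)$. The third term is therefore at most $Cm^{18}D\delta$.

\medskip\noindent
{\bf End of the proof.} Adding the three bounds gives
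$$|\gamma^n(t)-\gamma(t)|\le\frac{Cm^{18}(1+\log n)}{1-\beta}\left(c_0\,n^{-\frac{1-\beta}{2}}+\sqrt{c_0}\,y_0^{-\frac{1+\beta}{2}}n^{-\frac12}\right),$$
with $c_0$ the constant in \eqref{condition}. This is \eqref{rate}, with the subpower function
$$\widetilde\vphi(x)=\frac{C(1+c_0)}{1-\beta}\,(\vphi(x)+4)^{18}\,\log(x+2).\eqno\qed$$

\section{Applications}\label{sec:app}

\subsection{A variant of the algorithm}

The proof used only two facts about $\lambda^n$: it consists of square-root arcs, and it satisfies \eqref{input}. Suppose that the arcs interpolate inexact samples, with
$$|\lambda^n(t_k)-\lambda(t_k)|\le\frac{\vphi(n)}{\sqrt n}\qquad\text{for } 0\le k\le n.$$
The coefficient of each arc then has modulus at most $3\vphi(n)$, and $|\lambda^n-\lambda|\le2\vphi(n)/\sqrt n$. Thus \eqref{input} holds with $m=3\vphi(n)+4$, and Theorem \ref{theo:main} remains true with the same proof. This is the version that \cite[Section 4.3]{T} applies to simulations driven by a random walk.

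\subsection{Speed of convergence to SLE$_\kappa$}

If $\kappa=0$, then $\gamma^n=\gamma$. Let $\kappa>0$, $\kappa\ne8$, and let $\lambda(t)=\sqrt\kappa B_t$ for a standard Brownian motion $B$. As in \cite{T}, we take the two hypotheses of Theorem \ref{theo:main} from the literature.

First, by L\'evy's modulus of continuity \cite[Theorem I.2.7]{RY}, condition \eqref{wk} holds almost surely with $\vphi(x)=M\sqrt{\log(x+2)}$, for some random $M<\infty$. Second, put
$$\beta_\kappa=\max\left\{0,\ \frac{\kappa}{12+\kappa-4\sqrt{8+\kappa}}-1\right\},$$
which is less than $1$ because $\kappa\neq8$. By \cite[Proposition 4.2]{JL}, which sharpens an estimate of \cite{RS}, for each $\beta\in(\beta_\kappa,1)$ there is almost surely a $y_0>0$ such that \eqref{condition} holds with $c_0=1$.

Apply Theorem \ref{theo:main} along a sequence of values of $\beta$ decreasing to $\beta_\kappa$. We conclude that, almost surely,
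$$\lim_{n\to\infty}n^{\rho}\sup_{0\le t\le1}|\gamma^n(t)-\gamma(t)|=0\qquad\text{for every }\rho<\frac{1-\beta_\kappa}{2}.$$
In particular, Theorem \ref{theo:random} holds.\qed

\medskip
The number $(1-\beta_\kappa)/2$ is the optimal H\"older exponent of SLE$_\kappa$ on $[0,1]$, by \cite[Theorem 1.1]{JL}. We do not prove a matching lower bound for the error of the algorithm.

\end{document}
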